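\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}

\begin{document}
\title{Landau versus Ramanujan for the Euler $\phi$-function, and a third moment
bound for Euler-Kronecker constants of cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $q$ be an odd prime. Ford, Luca and Moree proved that Ramanujan's
approximation to the number of $n\le x$ with $q\nmid\phi(n)$ is asymptotically
better than Landau's exactly when $q\le 67$. They used a computation for
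$q\le 30000$, and an explicit prime number theorem for arithmetic progressions
for larger $q$. We replace the second part by a short positivity argument, based
on the sign of a third moment over the characters modulo $q$. The range left to
computation is unchanged.
\end{abstract}

\section{Introduction}

Landau showed in 1908 that about $Kx/\sqrt{\log x}$ of the integers up to $x$ are
sums of two squares. Five years later Ramanujan proposed the approximation
$K\int_2^x dy/\sqrt{\log y}$, and Shanks \cite{Sh} found that this is the more
accurate of the two. The same comparison can be made for
\[
\CE_q(x)=\#\{n\le x: q\nmid\phi(n)\},
\]
where $q$ is an odd prime. For fixed $q$ one has
\begin{equation}\label{expansion}
\CE_q(x)=\frac{x}{(\log x)^{1/(q-1)}}
\Big(e_0(q)+\frac{e_1(q)}{\log x}+O_q\Big(\frac1{\log^2x}\Big)\Big)
\end{equation}
with $e_0(q)>0$. The \emph{Landau} and \emph{Ramanujan approximations} are,
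respectively,
\[
\CL_q(x)=\frac{e_0(q)\,x}{(\log x)^{1/(q-1)}},\qquad
\CR_q(x)=e_0(q)\int_2^x\frac{dy}{(\log y)^{1/(q-1)}}.
\]
Put $\kappa(q)=(q-1)e_1(q)/e_0(q)$. Our purpose is to give a simpler proof of the
following result.

\begin{Thm}[Ford, Luca and Moree {\cite[Theorem 1]{FLM}}]\label{main}
Let $q$ be an odd prime. If $q\le67$, then $\kappa(q)>\frac12$ and
\[
|\CE_q(x)-\CR_q(x)|<|\CE_q(x)-\CL_q(x)|
\]
for all sufficiently large $x$. If $q>67$, both inequalities are reversed.
\end{Thm}

Subsection \ref{second} reduces the problem to estimates for two constants.
Subsection \ref{EK} states the main estimate and compares its proof with earlier
work.

\subsection{The second order coefficient}\label{second}

Throughout, $p$ is a prime, $\chi$ is a Dirichlet character modulo $q$, and
$\chi_0$ is the principal character. For $p\ne q$ let $f_p$ be the order of $p$
modulo $q$. With $\gamma$ denoting Euler's constant, define
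\begin{equation}\label{defs}
\gamma_q=\gamma+\sum_{\chi\ne\chi_0}\frac{L'}{L}(1,\chi),\qquad
S(q)=\sum_{p\ne q,\ f_p\ge2}\frac{\log p}{p^{f_p}-1}.
\end{equation}
The real number $\gamma_q$ is the \emph{Euler-Kronecker constant} of
$\Q(e^{2\pi i/q})$. The next identity is due to Ford, Luca and Moree; we derive it
in Section \ref{analytic}.

\begin{prop}\label{formula}
We have $\kappa(q)=\kappa_0(q)+S(q)$, where
\[
\kappa_0(q)=1-\gamma+\frac{\gamma_q}{q-1}-\frac{(q-3)\log q}{(q-1)^2(q+1)}.
\]
\end{prop}

Crude bounds for $S(q)$ suffice. They are proved in Section \ref{secS}.

\begin{prop}\label{Sbound}
Let $q\ge71$. Then\\
{\rm (a)} $S(q)\le(2\log q+4)/q$;\\
{\rm (b)} $S(q)<0.013$, and $S(71)<0.002$.
\end{prop}

\subsection{Bounding the Euler-Kronecker constant}\label{EK}

Since $\gamma-\frac12=0.0772\ldots$, the difficulty in Theorem \ref{main} is to
show that $\gamma_q$ stays below about $0.077q$ from an explicit and accessible
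point on. We do this in Section \ref{secEK}.

\begin{Thm}\label{EKbound}
For every prime $q>30000$ we have $\gamma_q<q^{3/4}$.
\end{Thm}

Moree \cite{Mo} first obtained Theorem \ref{main} under the Extended Riemann
Hypothesis. The unconditional proof in \cite{FLM}, whose method was later applied
to divisor sums in \cite{CLM}, handles $q>30000$ by reworking McCurley's explicit
prime number theorem for progressions \cite{Mc} so as to allow an exceptional zero.
This requires an explicit zero-free region, explicit zero counts and bounds for
incomplete Bessel functions. The exceptional zero is controlled by the
P\'olya-Vinogradov inequality and the solution of the class number one problem.
Our proof uses none of these results, nor the far deeper zero-free half-plane
recently announced in \cite{O}. Asymptotically much more than Theorem
\ref{EKbound} is known, for instance the ineffective bound
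$\gamma_q\ll_\varepsilon q^\varepsilon$ of \cite{IMS}. What matters here is the
explicit range.

The idea is to expand $L'/L(s,\chi)$ about a real point $\sigma>1$ and to keep two
terms. Their sum over all $\chi$ has a favourable sign. The remainder at $s=1$ is
bounded by a sum of cubes of positive numbers, one for each zero, and hence by the
cube of their sum. Hadamard's formula expresses that sum through
$\Re L'/L(\sigma,\chi)$, and the third moment of this quantity over all $\chi$ has
the same favourable sign. Thus the principal character controls both parts. No
zeros have to be counted; they need only be kept out of one small disc.

Several ingredients are borrowed. Discarding a nonnegative sum over primes to bound
an Euler-Kronecker constant from above is a device of Ihara \cite{I}, also used in
\cite{FLM}. Puchta \cite{Pu} and Debaene \cite{De} pass from $\sigma>1$ to $s=1$ by
means of derivatives in their work on the relative class number. Our Lemma
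\ref{disc} adapts classical arguments (see \cite[\S14]{Da} and \cite{St}), and
moments of $L'/L(1,\chi)$ are studied in \cite{IMS}. The step for which we know no
earlier source is the use of the sign of the third moment to control the
remainder.

As in \cite{FLM}, the primes $q\le30000$ require computed values of $\gamma_q$. We
have neither shortened nor repeated that computation. The published data that we
use are stated in Subsection \ref{data}.

\section{Analytic preliminaries}\label{analytic}

\subsection{Proposition \ref{formula}}

We use the following standard case of the Selberg-Delange method (see
\cite[Th\'eor\`eme 2.8]{Se}, and \cite[Classical Theorem 1]{CLM} for this form).
Let $\mathcal A$ be a set of positive integers with multiplicative indicator
function, and put $F(s)=\sum_{n\in\mathcal A}n^{-s}$. Suppose that the primes in
$\mathcal A$ are, with finitely many exceptions, those in a finite union of
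arithmetic progressions, and that they have density $1-d$ among all primes, where
$0<d<1$. Then, for some $c>0$,
\[
\#\{n\le x:n\in\mathcal A\}=\frac{cx}{(\log x)^d}
\Big(1+\frac{d(1-\gamma_{\mathcal A})}{\log x}+O\Big(\frac1{\log^2x}\Big)\Big),
\]
where $\gamma_{\mathcal A}$ is the limit of $F'(s)/F(s)+(1-d)/(s-1)$ as $s\to1^+$.

\begin{proof}[Proof of Proposition \ref{formula}]
Take $\mathcal A=\{n:q\nmid\phi(n)\}$. It consists of the integers divisible
neither by $q^2$ nor by any prime $p\equiv1\pmod q$. Thus $d=1/(q-1)$, and
\eqref{expansion} holds with $\kappa(q)=1-\gamma_{\mathcal A}$. Moreover
$F(s)=(1-q^{-2s})\zeta(s)\prod_{f_p=1}(1-p^{-s})$, so as $s\to1^+$,
\[
\frac{F'}{F}(s)=\frac{2\log q}{q^2-1}-\frac1{s-1}+\gamma
+\sum_{p\ne q}\frac{\log p}{p^{sf_p}-1}-S(q)+o(1).
\]
By orthogonality and $L(s,\chi_0)=(1-q^{-s})\zeta(s)$, the sum over $p$ equals
\[
\sum_{n\equiv1\,(\mathrm{mod}\,q)}\frac{\Lambda(n)}{n^s}
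=\frac{-1}{q-1}\sum_\chi\frac{L'}{L}(s,\chi)
=\frac1{q-1}\Big(\frac1{s-1}-\gamma_q-\frac{\log q}{q-1}\Big)+o(1).
\]
Hence
\[
\kappa(q)=1-\gamma+\frac{\gamma_q}{q-1}+\frac{\log q}{(q-1)^2}
-\frac{2\log q}{q^2-1}+S(q)=\kappa_0(q)+S(q).\qedhere
\]
\end{proof}

\subsection{Three classical facts}

\emph{Mertens' inequality} \cite{Me} states that
$\sum_{p\le x}(\log p)/p\le\log x+2$ for $x\ge1$. As
$\sum_p(\log p)/(p^2-p)=0.755\ldots$, it gives
\begin{equation}\label{mertens}
\sum_{n\le x}\frac{\Lambda(n)}n\le\sum_{p\le x}\frac{\log p}{p-1}\le\log x+3
\qquad(x\ge1).
\end{equation}

Next, let $\chi\ne\chi_0$. Since $q$ is prime, $\chi$ is primitive. Write
$\chi(-1)=(-1)^\nu$ with $\nu\in\{0,1\}$, and put
\[
\xi(s,\chi)=\Big(\frac q\pi\Big)^{(s+\nu)/2}\Gamma\Big(\frac{s+\nu}2\Big)L(s,\chi).
\]
Let $Z(\chi)$ be the multiset of zeros of $\xi(s,\chi)$. They satisfy
$0<\Re\rho<1$, and for real $\chi$ they are permuted by $\rho\mapsto\bar\rho$ and by
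$\rho\mapsto1-\rho$. The other zeros of $L(s,\chi)$ are the simple trivial zeros
$-\nu,-\nu-2,\ldots$. \emph{Hadamard's factorization} \cite[\S12]{Da} gives, for
$s$ and $s_0$ not zeros of $L(\cdot,\chi)$,
\begin{align}
\Re\frac{\xi'}{\xi}(s,\chi)&=\sum_{\rho\in Z(\chi)}\Re\frac1{s-\rho},\label{had1}\\
\frac{L'}{L}(s,\chi)-\frac{L'}{L}(s_0,\chi)
&=\sum_{L(\rho,\chi)=0}\Big(\frac1{s-\rho}-\frac1{s_0-\rho}\Big).\label{had2}
\end{align}
The second series includes the trivial zeros. It converges absolutely and locally
uniformly.

Finally, let $\chi$ be the quadratic character modulo $q>3$. \emph{Dirichlet's
class number formula} \cite[\S6]{Da} reads
\begin{equation}\label{cnf}
\sqrt q\,L(1,\chi)=
\begin{cases}
2h\log\eta& \text{if } q\equiv1\pmod4,\\
\pi h& \text{if } q\equiv3\pmod4.
\end{cases}
\end{equation}
Here $h$ is the class number of $\Q(\sqrt q)$ or $\Q(\sqrt{-q})$, respectively, and
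$\eta>\sqrt q/2$ is the fundamental unit of $\Q(\sqrt q)$.

\section{Estimates for $\gamma_q$}\label{secEK}

In Subsections \ref{moments}--\ref{remainder} we assume that $q>30000$, and we put
\[
\delta=10q^{-3/4},\qquad\sigma=1+\delta,\qquad t=\frac\delta2\log\frac q5.
\]
The four quantities below decrease with $q$, and evaluating them at $30000$ gives
\begin{equation}\label{sizes}
\delta<0.0044,\qquad t<\tfrac1{52},\qquad qt^3<0.21,\qquad q\delta^3<0.003.
\end{equation}

\subsection{Two nonnegative sums over characters}\label{moments}

For every $\chi$, including $\chi_0$, define
\[
a_\chi=\delta\sum_{n\ge1}\frac{\Lambda(n)}{n^\sigma}\Re\chi(n),\qquad
b_\chi=\delta\sum_{n\ge1}\frac{\Lambda(n)}{n^\sigma}(1+\delta\log n)\Re\chi(n).
\]

\begin{lem}\label{positive}
{\rm (a)} We have $|a_\chi|\le a_{\chi_0}<1.014$ and $b_{\chi_0}<2.014$.\\
{\rm (b)} We have $\sum_\chi b_\chi\ge0$ and $\sum_\chi a_\chi^3\ge0$.
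\end{lem}

\begin{proof}
(a) Let $w(y)$ be $e^{-\delta y}$ or $(1+\delta y)e^{-\delta y}$. In each case $w$
decreases from $1$ to $0$ on $[0,\infty)$, so \eqref{mertens} and partial summation
give
\[
\sum_{n\ge1}\frac{\Lambda(n)}n\,w(\log n)\le-\int_0^\infty(y+3)w'(y)\,dy
=3+\int_0^\infty w(y)\,dy.
\]
Hence $a_{\chi_0}\le1+3\delta$ and $b_{\chi_0}\le2+3\delta$.

(b) For a reduced residue $r$ we have $2\Re\chi(r)=\chi(r)+\chi(r^{-1})$. So
$a_\chi$ and $b_\chi$ each have the form $\sum_rc_r\chi(r)$, with coefficients
$c_r\ge0$ independent of $\chi$. Expressions of this form are closed under
multiplication, so $a_\chi^3$ is one too. The sum of any such expression over all
$\chi$ is $(q-1)c_1\ge0$.
\end{proof}

\subsection{Zeros near $s=1$}

Let $\chi\ne\chi_0$. For each zero $\rho$ of $L(s,\chi)$ put
\[
v_\rho=\frac\delta{\sigma-\rho},\qquad x_\rho=\Re v_\rho>0.
\]
The function $\psi=\Gamma'/\Gamma$ is increasing on $(0,\infty)$, and
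$\psi'\le\zeta(2)<2$ on $[1,\infty)$. Therefore
$\psi((\sigma+\nu)/2)\le\psi(1+\delta/2)\le-\gamma+\delta<\log(\pi/5)$. Taking
$s=\sigma$ in \eqref{had1}, we obtain
\begin{equation}\label{mass}
0\le\sum_{\rho\in Z(\chi)}x_\rho
=\frac\delta2\Big(\log\frac q\pi+\psi\Big(\frac{\sigma+\nu}2\Big)\Big)-a_\chi
\le t-a_\chi.
\end{equation}

\begin{lem}\label{disc}
If $\chi\ne\chi_0$ and $\rho\in Z(\chi)$, then $x_\rho\le\frac45$.
\end{lem}

\begin{proof}
Suppose that $\chi$ is not real. Then $a_{\chi^2}\le t$ by \eqref{mass}. From
$3+4\cos\theta+\cos2\theta\ge0$ we get $3a_{\chi_0}+4a_\chi+a_{\chi^2}\ge0$, and so
\[
4x_\rho\le4t-4a_\chi\le5t+3a_{\chi_0}<3.2.
\]
If $\chi$ is real and $\rho$ is not, then $\bar\rho$ also occurs in \eqref{mass},
and $2x_\rho\le t+a_{\chi_0}<1.1$.

It remains to treat a real zero $\beta$ of the quadratic character. We must show
that $1-\beta\ge\delta/4$, so we may assume that $\beta>\frac12$. For
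$1\le s\le\frac32$ all terms of \eqref{had1} are positive. Keeping those from
$\beta$ and $1-\beta$ and integrating over this interval gives
\begin{equation}\label{ratio}
\frac{\xi(3/2,\chi)}{\xi(1,\chi)}
\ge\frac{(\frac32-\beta)(\frac12+\beta)}{(1-\beta)\beta}\ge\frac3{4(1-\beta)}.
\end{equation}
We claim that
\begin{equation}\label{Lratio}
\frac{L(3/2,\chi)}{L(1,\chi)}\le\frac{\zeta(3/2)\sqrt q}{2\pi}.
\end{equation}
This is immediate from \eqref{cnf} and $\sqrt q/2>e^\pi$, unless $q\equiv3\pmod4$
and $h=1$. In that case $\chi(2)=-1$, since otherwise an element of norm $2$ would
give an integer solution of $m^2+qn^2=8$. The Euler product then shows that
\[
L(3/2,\chi)\le\frac{1-2^{-3/2}}{1+2^{-3/2}}\,\zeta(3/2)<\tfrac12\zeta(3/2),
\]
and \eqref{Lratio} again follows from \eqref{cnf}.

Both $\Gamma(\frac34)/\Gamma(\frac12)$ and $\Gamma(\frac54)/\Gamma(1)$ are less
than $0.91$, and $\zeta(\frac32)<2.62$. So the left side of \eqref{ratio} is at
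most
\[
0.91\Big(\frac q\pi\Big)^{1/4}\,\frac{2.62\sqrt q}{2\pi}<0.3\,q^{3/4}=\frac3\delta,
\]
which gives $1-\beta>\delta/4$.
\end{proof}

\subsection{The cubic remainder}\label{remainder}

\begin{lem}\label{cubic}
For every $\chi\ne\chi_0$,
\[
\delta\Re\frac{L'}{L}(1,\chi)\le-b_\chi-6a_\chi^3+6t^3+2\delta^3.
\]
\end{lem}

\begin{proof}
Write $G(s)=L'/L(s,\chi)$. Since $\delta/(1-\rho)=v_\rho/(1-v_\rho)$, formula
\eqref{had2} and its derivative give
\begin{equation}\label{taylor}
\delta G(1)-\delta G(\sigma)+\delta^2G'(\sigma)
=\sum_\rho\Big(\frac{v_\rho}{1-v_\rho}-v_\rho-v_\rho^2\Big)
=\sum_\rho\frac{v_\rho^3}{1-v_\rho},
\end{equation}
where $\rho$ runs over all zeros of $L(s,\chi)$. The left side has real part
$\delta\Re G(1)+b_\chi$. A trivial zero $-m$ contributes at most
$\delta^3/(m+1)^3$ to the right side, so together the trivial zeros contribute less
than $2\delta^3$.

For $\rho\in Z(\chi)$ write $v=v_\rho=x+iy$ and
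$v/(1-v)=\delta/(1-\rho)=x'+iy'$. Then $0<x<1$ and $x'>0$, while $y$ and $y'$ both
have the sign of $\Im\rho$. Also $x'=\Re\frac1{1-v}-1\le\frac x{1-x}$. Hence
\[
\Re\frac{v^3}{1-v}=(x^2-y^2)x'-2xyy'\le x^2x'\le\frac{x^3}{1-x}.
\]
Put $u=t-a_\chi$. By \eqref{mass} we have $u\ge0$, $x_\rho\le u$ and
$\sum_{\rho\in Z(\chi)}x_\rho^3\le u^3$. With Lemma \ref{disc} this yields
\[
\sum_{\rho\in Z(\chi)}\Re\frac{v_\rho^3}{1-v_\rho}
\le R:=\frac{u^3}{1-\min(u,4/5)}.
\]
It remains to check that $R\le6t^3+6(u-t)^3$, the right side being
$6t^3-6a_\chi^3$. If $u\le\frac13$, then
\[
R\le\tfrac32u^3\le\tfrac32u^3+\tfrac92u(u-2t)^2=6t^3+6(u-t)^3.
\]
If $u>\frac13$, then $u-t>\frac{49}{52}u$ by \eqref{sizes}. As
$6(49/52)^3>5$, we get $R\le5u^3<6(u-t)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EKbound}]
By Lemma \ref{positive} (b),
\[
-\sum_{\chi\ne\chi_0}\big(b_\chi+6a_\chi^3\big)\le b_{\chi_0}+6a_{\chi_0}^3.
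\]
Now sum Lemma \ref{cubic} over $\chi\ne\chi_0$, and apply \eqref{defs}, Lemma
\ref{positive} (a) and \eqref{sizes}:
\begin{align*}
\delta\gamma_q&\le\delta\gamma+b_{\chi_0}+6a_{\chi_0}^3+6qt^3+2q\delta^3\\
&<0.003+2.014+6.256+1.26+0.006<10.
\end{align*}
Thus $\gamma_q<10/\delta=q^{3/4}$.
\end{proof}

\subsection{Numerical values of $\gamma_q$}\label{data}

The constants $\gamma_q$ with $q\le30000$ were computed in \cite{FLM}. Languasco
\cite{La} recomputed them by a different algorithm, and found that the maximum of
$\gamma_q/\log q$ over the odd primes $q\le10^6$ is $1.62693\ldots$, attained at
$q=19$. We use only
\begin{equation}\label{computed}
\gamma_q<1.627\log q\qquad(127\le q\le30000),
\end{equation}
together with the values for $q\le113$ in Table \ref{values}. There $\gamma_q$ is
rounded from \cite[Table 1]{FLM}, and $\kappa_0(q)$ is obtained from its definition.

\begin{table}[ht]
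\centering
\caption{Values of $\gamma_q$ and $\kappa_0(q)$, each with error less than
$10^{-4}$.}\label{values}
\medskip
\begin{tabular}{|r|c|c||r|c|c||r|c|c|}\hline
$q$&$\gamma_q$&$\kappa_0(q)$&$q$&$\gamma_q$&$\kappa_0(q)$&$q$&$\gamma_q$&$\kappa_0(q)$\\
\hline\hline
3&0.9455&0.8955&37&4.3049&0.5399&79&4.9983&0.4862\\
5&1.7206&0.8194&41&3.9715&0.5200&83&3.0331&0.4591\\
7&2.0876&0.7437&43&4.3786&0.5251&89&4.1641&0.4695\\
11&2.4154&0.6483&47&4.7994&0.5255&97&4.8912&0.4733\\
13&2.6108&0.6276&53&4.3377&0.5048&101&5.2970&0.4753\\
17&3.5820&0.6380&59&5.4335&0.5153&103&5.1443&0.4728\\
19&4.7904&0.6816&61&5.0711&0.5062&107&5.4583&0.4739\\
23&2.6113&0.5361&67&5.2921&0.5021&109&6.9066&0.4863\\
\cline{4-6}
29&3.0937&0.5296&71&5.2553&0.4970&113&4.0217&0.4583\\
31&4.3144&0.5633&73&4.0669&0.4785&&&\\
\hline
\end{tabular}
\end{table}

\section{Bounds for $S(q)$}\label{secS}

We separate the primes by size and by order, as is done in \cite[\S4]{FLM}.

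\begin{proof}[Proof of Proposition \ref{Sbound}]
(a) If $f_p\ge2$, then $q\nmid p-1$, so $q(p-1)$ divides $p^{f_p}-1$. By
\eqref{mertens}, the primes $p<q$ contribute at most $(\log q+3)/q$. The others
satisfy $p\ge q+2$ and contribute at most
\[
\sum_{p\ge q+2}\frac{\log p}{p^2-1}\le\sum_{p\ge q+2}\frac{\log(p-1)}{(p-1)^2}
\le\int_q^\infty\frac{\log y}{y^2}\,dy=\frac{\log q+1}q.
\]

(b) If $f_p=2$, then $p=2kq-1$ for some $k\ge1$, and $p^2-1\ge4k^2q(q-1)$. These
primes contribute at most
\[
\frac{\zeta(2)\log(2q)-\zeta'(2)}{4q(q-1)}<0.0005.
\]
Next, $f_2,f_3\ge7$ and $f_5,f_7\ge5$, because for smaller exponents $f$ the
numbers $p^f-1$ have no prime factor above $31$. So $p=2$ contributes less than
$0.0055$, and $p=3,5,7$ together contribute less than $0.0012$. The remaining
primes have $p\ge11$ and $f_p\ge3$. Since $-\zeta'(3)/\zeta(3)=0.164822\ldots$,
they contribute at most
\[
-\frac{\zeta'(3)}{\zeta(3)}-\sum_{p\le7}\frac{\log p}{p^3-1}<0.0049.
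\]
The four bounds add up to $0.0121$.

For $q=71$ we have $f_2=35$. Also, $f_p\ge3$ forces $f_p\ge5$, because
$f_p\mid70$, and so the last bound may be divided by $11^2$. Thus $0.0055$ and
$0.0049$ can each be replaced by $0.0001$, and the total becomes $0.0019$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We apply Proposition \ref{formula}, noting that
$\kappa_0(q)<0.4228+\gamma_q/(q-1)$.

If $q>30000$, then Theorem \ref{EKbound} and Proposition \ref{Sbound} (a) give
\[
\kappa(q)<0.4228+\frac{q^{3/4}}{q-1}+\frac{2\log q+4}q
<0.4228+0.076+0.001<\tfrac12.
\]

If $73\le q\le30000$, then $\kappa_0(q)<0.487$. For $q\le113$ this is read from
Table \ref{values}. For $q\ge127$ it follows from \eqref{computed}, as
$1.627(\log127)/126<0.063$. The table also gives $\kappa_0(71)<0.498$. By
Proposition \ref{Sbound} (b), we conclude that $\kappa(q)<\frac12$ for
$71\le q\le30000$.

If $q\le67$, then $\kappa(q)\ge\kappa_0(q)>\frac12$ by Table \ref{values}.

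Finally, \eqref{expansion} and an integration by parts in $\CR_q(x)$ show that, as
$x\to\infty$,
\begin{align*}
\CE_q(x)-\CL_q(x)&=\big(\kappa(q)+o(1)\big)\frac{\CL_q(x)}{(q-1)\log x},\\
\CE_q(x)-\CR_q(x)&=\big(\kappa(q)-1+o(1)\big)\frac{\CL_q(x)}{(q-1)\log x}.
\end{align*}
We have $|\kappa(q)-1|<|\kappa(q)|$ when $\kappa(q)>\frac12$, and the reverse
inequality when $\kappa(q)<\frac12$. This completes the proof. \qed

\end{document}
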